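\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tS}{\widetilde{\mathcal{S}}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Mixed Subdivisions of Arbitrary Minkowski Sums\\ and Tropical Oriented Matroids}
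\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Oh and Yoo proved that triangulations of $\Delta_{n-1}\times\Delta_{d-1}$ satisfy the axioms of a tropical oriented matroid. This has since been extended to all mixed subdivisions of sums of faces of a simplex. In this paper, we determine exactly which mixed subdivisions of an arbitrary Minkowski sum satisfy the axioms. We also characterize the sums for which all mixed subdivisions do: every planar projection along edges must be a sum of segments, or a sum of positively dilated faces of one triangle. Whenever the axioms hold, combinatorial convex hulls are contractible.
\end{abstract}

\section{Introduction}

Regular subdivisions of $\Delta_{n-1}\times\Delta_{d-1}$ are dual to arrangements of tropical hyperplanes \cite{DS}. Ardila and Develin \cite{AD} abstracted such arrangements by four axioms, called boundary, surrounding, comparability and elimination. They showed that the resulting tropical oriented matroids give mixed subdivisions of $n\Delta_{d-1}$, and they conjectured the converse, where the difficulty lies in elimination. Oh and Yoo \cite{OY} proved the conjecture for fine mixed subdivisions, that is, for triangulations of $\Delta_{n-1}\times\Delta_{d-1}$, and asked about generalized permutohedra. Horn \cite{Horn} proved the full conjecture. Jiang, Yao, Yu and Zhang \cite{JYYZ} extended the bijection to sums of faces of $\Delta_{d-1}$. For sums of segments, elimination is a form of the covector elimination behind the Bohne--Dress theorem on zonotopal tilings \cite{RZ}.

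The four axioms make sense for any sum $P_1+\cdots+P_n$ of point configurations. In this paper, we find the exact range in which they hold.
\begin{itemize}
\item A collection of types satisfies the axioms if and only if it is a \emph{shallow} mixed subdivision (Theorem~\ref{thm:main} and Corollary~\ref{cor:bij}). For a fine subdivision, shallow means that the subdivision induced on any $m$ of the summands has no interior cell of codimension $m$ or more.
\item All mixed subdivisions of a sum satisfy the axioms if and only if the trivial one does. This happens if and only if each projection along edges to dimension at most two is of the zonotopal kind or of the Ardila--Develin kind (Theorem~\ref{thm:class}).
\item In a shallow subdivision, the combinatorial convex hull of any number of types is contractible (Theorem~\ref{thm:main}). Horn showed that such hulls are connected for $n\Delta_{d-1}$.
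\end{itemize}
The earlier theorems are not used in the proofs. They follow from the first statement by a short dimension count (Example~\ref{ex:classical}).

In section 2, we set up mixed subdivisions and define shallowness. In section 3, we define tropical oriented matroids over an arbitrary sum and show that they are mixed subdivisions. In section 4, we prove that elimination is equivalent to shallowness. In section 5, we characterize the sums on which elimination always holds. In section 6, we apply the results to a question of Dochtermann, Joswig and Sanyal on cellular resolutions.

\section{Mixed Subdivisions of $P_1+\cdots+P_n$}

Let $V$ be a finite-dimensional real vector space. A \newword{family} is a tuple $P=(P_1,\dots,P_n)$ of nonempty finite subsets of $V$. For nonempty $J\subseteq[n]$, a \newword{$J$-type} is a tuple $A=(A_j)_{j\in J}$ with $\emptyset\ne A_j\subseteq P_j$. A \newword{type} is an $[n]$-type. Inclusions and intersections of types are taken coordinatewise, and $A|_J$ is the restriction of $A$ to the coordinates in $J$.

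The \newword{cell} of $A$ is the polytope $\Sigma A=\sum_j\conv A_j$. An \newword{edge} of $A$ is a vector $p-q$, where $p\ne q$ lie in the same $A_j$. We write $U(A)$ for the span of the edges, and $\dim A=\dim U(A)=\dim\Sigma A$. For $\varphi\in V^*$, the \newword{refinement} $A^\varphi$ consists of the points of each $A_j$ at which $\varphi$ is largest. The faces of $\Sigma A$ are the cells $\Sigma A^\varphi$.

\begin{definition}
A collection $\cS$ of types is a \newword{mixed subdivision} of $P$ if its cells cover $\Sigma P$ and it satisfies the following two axioms.
\begin{itemize}
\item Surrounding: every refinement of a type in $\cS$ is in $\cS$.
\item Comparability: for $A,B\in\cS$ there is $\varphi\in V^*$ such that $\varphi(a)\le\varphi(b)$ for all $i$, $a\in A_i$ and $b\in B_i$, with equality exactly when $a,b\in A_i\cap B_i$.
\end{itemize}
The \newword{trivial} subdivision consists of all refinements of $P$.
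\end{definition}

\begin{lemma}\label{lem:complex}
Let $\M$ satisfy surrounding and comparability. If $A,B\in\M$ and every $A_i\cap B_i$ is nonempty, then $A\cap B\in\M$. The cells of $\M$ form a polyhedral complex whose poset of nonempty faces is $(\M,\subseteq)$.
\end{lemma}

\begin{proof}
Take $\varphi$ from comparability. If some $A_i\cap B_i$ is empty, then $\varphi$ strictly separates $\Sigma A$ from $\Sigma B$. Otherwise $A^\varphi=A\cap B=B^{-\varphi}$, and $\Sigma A\cap\Sigma B$ is the common face $\Sigma(A\cap B)$. If moreover $\Sigma A\subseteq\Sigma B$, then $\varphi$ is constant on each $A_i$, so $A=A^\varphi\subseteq B$.
\end{proof}

We will often pass to the Cayley configuration. Put $E_i=P_i\times\{e_i\}\subset V\times\RR^n$, and let
\[
E_J=\bigcup_{j\in J}E_j,\qquad E=E_{[n]},\qquad Q_J=\conv E_J .
\]
The \newword{support} of a subset of $E$ is the set of $i$ for which it meets $E_i$. We identify $J$-types with subsets of $E$ that have support $J$. The convex hull of such a subset $G$ has dimension $\dim G+|J|-1$. Comparability says that $A$ and $B$ lie on opposite sides of a hyperplane that meets each of them exactly in $A\cap B$. So our definition is the usual one, with labelled cells and with all faces included.

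\begin{theorem}[Cayley trick, \cite{HRS}, {\cite[Section 9.2]{DRS}}]
The map
\[
\cS\mapsto\tS=\{C|_J : C\in\cS,\ \emptyset\ne J\subseteq[n]\}
\]
is a bijection from mixed subdivisions of $P$ to polyhedral subdivisions of the point configuration $E$, each given by its set of nonempty cells.
\end{theorem}

We call $\cS$ \newword{fine} if $\tS$ is a triangulation, and \newword{regular} if $\tS$ is regular. The cells of $\tS$ inside $E_J$ subdivide the face $Q_J$. Those with support exactly $J$ form a mixed subdivision $\cS|_J$ of $P|_J$.

\begin{definition}
A $J$-type $G$ is \newword{interior} if every $\varphi\in V^*$ with $G\subseteq(P|_J)^\varphi$ is constant on each $P_j$, $j\in J$. Its \newword{codimension} is $\codim G=\dim P|_J-\dim G$.

A mixed subdivision $\cS$ is \newword{shallow} if $\codim G<|J|$ for every nonempty $J$ and every interior $J$-type $G$ that is contained in $C|_J$ for some $C\in\cS$.
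\end{definition}

A $J$-type is interior exactly when its cell meets the relative interior of $\Sigma(P|_J)$. Equivalently, its barycenter as a subset of $E_J$ lies in the relative interior of $Q_J$. The largest codimension of an interior subset of a point configuration is its degree in the sense of Nill and Padrol \cite{NP}. Thus the trivial subdivision is shallow when each $E_J$ has degree less than $|J|$.

\begin{example}\label{ex:classical}
Let $P_i=\{y_ie_k: k\in I_i\}\subset\RR^d$ with $y_i>0$, so that $\Sigma P$ is a sum of dilated faces of $\Delta_{d-1}$. Let $G$ be an interior $J$-type and put $I=\bigcup_{j\in J}I_j$. Every $k\in I$ is used by $G$, as otherwise the functional $-x_k$ would show that $G$ is not interior. So $G$ is a hypergraph on $I$ with at most $|J|$ components, and $\dim G\ge|I|-|J|$. Since $\dim P|_J\le|I|-1$, every mixed subdivision of $P$ is shallow.

Now let each $P_i$ have two points, and let $G$ be an interior $J$-type of codimension $r\ge1$. For each singleton $G_j$, take the vector from $G_j$ to the other point of $P_j$. These vectors positively span the $r$-dimensional space $U(P|_J)/U(G)$, so $|J|>r$. Again every mixed subdivision is shallow.
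\end{example}

Our last tool adds slightly displaced copies of the summands. Horn \cite{Horn} used a related operation to pass from fine to arbitrary subdivisions of $n\Delta_{d-1}$.

\begin{definition}
Let $\rho:[N]\to[n]$ be onto, and choose functions $\omega_l:P_{\rho(l)}\to\RR$. For $C\in\cS$ and $\xi\in V^*$, let $C(\xi)_l$ be the set of points of $C_{\rho(l)}$ at which $\xi+\omega_l$ is largest. The \newword{blow-up} $\cS^\omega$ is the collection of all the tuples $C(\xi)$.
\end{definition}

\begin{lemma}\label{lem:blowup}
$\cS^\omega$ is a mixed subdivision of the family $(P_{\rho(l)})_{l\in[N]}$. If $\cS$ is shallow, then so is $\cS^\omega$.
\end{lemma}

\begin{proof}
Surrounding holds because $C(\xi)^\psi=C(\xi+\varepsilon\psi)$ for small $\varepsilon>0$.

For comparability of $A'=A(\xi)$ and $B'=B(\eta)$, take the functional $\varphi$ for $A,B$ and put $\psi=\eta-\xi$. Let $a\in A'_l$, $b\in B'_l$ and $i=\rho(l)$. If $a,b$ are not both in $A_i\cap B_i$, then $\varphi(a)<\varphi(b)$. If they are, then $\varphi(a)=\varphi(b)$ and
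\[
(\xi+\omega_l)(b)\le(\xi+\omega_l)(a),\qquad(\eta+\omega_l)(a)\le(\eta+\omega_l)(b).
\]
Hence $\psi(a)\le\psi(b)$, with equality exactly when $a,b\in A'_l\cap B'_l$. So $\varphi+\varepsilon\psi$ works.

Put $m_i=|\rho^{-1}(i)|$. Slicing $\tS$ over the point $(m_1,\dots,m_n)/N$ shows that the polytopes $\sum m_i\conv C_i$, for $C\in\cS$, cover $\sum m_i\conv P_i$. For fixed $C$, the types $C(\xi)$ form a regular mixed subdivision of $\sum m_i\conv C_i$. This proves covering.

Finally, let $G'\subseteq C(\xi)|_{J'}$ be an interior $J'$-type. Put $J=\rho(J')$, and let $G_i$ be the union of the sets $G'_l$ with $l\in J'$ and $\rho(l)=i$. Then $G\subseteq C|_J$ is an interior $J$-type. Merging two coordinates raises the dimension by at most one, so $\dim G\le\dim G'+|J'|-|J|$. If $\cS$ is shallow, we get $\codim G'\le\codim G+|J'|-|J|<|J'|$.
\end{proof}

\section{Tropical Oriented Matroids}

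In this section, we state the axioms of \cite{AD} for an arbitrary family and show that they always produce a mixed subdivision.

\begin{definition}
A \newword{tropical oriented matroid} over $P$ is a collection $\M$ of types that satisfies surrounding, comparability, and the following two axioms.
\begin{itemize}
\item Boundary: every refinement of $P$ whose coordinates are singletons is in $\M$.
\item Elimination: for $A,B\in\M$ and $j\in[n]$, there is $C\in\M$ with $C_j=A_j\cup B_j$ and $C_k\in\{A_k,B_k,A_k\cup B_k\}$ for all $k$.
\end{itemize}
\end{definition}

Suppose that every $P_i$ is the vertex set of $\Delta_{d-1}$. Then refining by a functional is the same as refining by an ordered partition of $[d]$, and the functional in comparability exists exactly when the comparability graph is acyclic. So we recover the definition in \cite{AD}. For faces of $\Delta_{d-1}$ we recover the generalized tropical oriented matroids of \cite{OY}, in the form given in \cite{JYYZ}. Every mixed subdivision satisfies boundary, because a vertex of $\Sigma P$ is the cell of only one type.

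\begin{definition}
A \newword{constraint} is a tuple $\cF=(\cF_1,\dots,\cF_n)$, where $\cF_i$ is a set of nonempty subsets of $P_i$ that is closed under unions. It is \newword{increasing} if each $\cF_i$ is closed under taking supersets in $P_i$. The \newword{region} of $\cF$ in $\M$ is the poset
\[
\M(\cF)=\{C\in\M: C_i\in\cF_i\text{ for all }i\}.
\]
\end{definition}

The \newword{convex hull} of a set of types is the smallest region containing them. For two types $A,B$ it is given by $\cF_i=\{A_i,B_i,A_i\cup B_i\}$, as in \cite{Horn}. If $\M$ satisfies elimination, then so does each of its regions.

Topological statements about a poset refer to its order complex. Homology is taken over $\ZZ/2$, and the empty complex has $\tH_{-1}\ne0$.

\begin{theorem}[\cite{Quillen}, \cite{BWW}]\label{thm:quillen}
Let $f:X\to Y$ be an order-preserving map of finite posets. If $f^{-1}(Y_{\ge y})$ is contractible for all $y\in Y$, then $f$ is a homotopy equivalence. If these preimages are acyclic, then $f$ is an isomorphism on homology.
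\end{theorem}

\begin{lemma}\label{lem:contract}
Let $\M$ satisfy surrounding, comparability and elimination. Then the region of any increasing constraint $\cU$ is empty or contractible. In particular, $\M$ itself is empty or contractible.
\end{lemma}

\begin{proof}
Assume $\M(\cU)\ne\emptyset$. We use induction on the number of $i$ for which $\cU_i$ has no least member. If there is no such $i$, then $\M(\cU)$ is closed under intersection by Lemma~\ref{lem:complex}, so it has a least element.

Otherwise pick such an index $j$, and let $Y$ be the image of $\M(\cU)$ under $C\mapsto C_j$. By elimination, $Y$ is closed under unions. So it has a greatest element and is contractible. For $I\in Y$, the preimage of $Y_{\ge I}$ is the nonempty region obtained by replacing $\cU_j$ with the set of supersets of $I$. It is contractible by induction, and Theorem~\ref{thm:quillen} applies.
\end{proof}

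The three axioms in this lemma are preserved when we restrict all types to $J$. They are also preserved when we keep only the types contained in a given set.

\begin{theorem}\label{thm:cover}
Every tropical oriented matroid $\M$ over $P$ is a mixed subdivision of $P$.
\end{theorem}

\begin{proof}
We need to show that the union $X$ of the cells is $\Sigma P$. We use induction on $\dim P$. In dimension $0$ this is the boundary axiom. In higher dimension, let $\Sigma P^\varphi$ be a proper face. The types of $\M$ contained in $P^\varphi$ form a tropical oriented matroid over $P^\varphi$, so their cells cover this face. Thus $X$ contains the relative boundary of $\Sigma P$. If $X$ missed an interior point, it would retract onto that boundary sphere. This is impossible, because $X$ is contractible by Lemmas~\ref{lem:complex} and~\ref{lem:contract}.
\end{proof}

\section{Elimination Property}

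Fix a mixed subdivision $\cS$ of $P$. As Horn observed \cite{Horn}, elimination amounts to the connectivity of convex hulls. We first treat the regions obtained by forbidding some points of $E$, and then reach all other regions by blowing up.

For $F\subseteq E_J$, let $\tS[F]$ be the subcomplex of $\tS$ formed by the cells contained in $F$. Let $X_J(F)$ be the set of its cells with support $J$. This is a subcomplex of the mixed subdivision $\cS|_J$.

Here is the idea. Shallowness forces the homology of $\tS[F]$ to vanish in degrees $|J|-1$ and above. The cells of $X_J(F)$ sit in $\tS[F]$ with their dimensions raised by exactly $|J|-1$, and this leaves no room for $X_J(F)$ to have reduced homology. The first step is a polyhedral version of the standard passage between links and induced subcomplexes of a simplicial complex, as in \cite{KM}.

\begin{lemma}\label{lem:mv}
Let $L_1,\dots,L_s$ be subcomplexes of a polyhedral complex, with intersection $L$. For nonempty $I\subseteq[s]$ put $L_I=\bigcup_{i\in I}L_i$.
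\begin{enumerate}
\item If $\tH_q(L)\ne0$, then $\tH_p(L_I)\ne0$ for some $I$ and some $p\ge q+|I|-1$.
\item If $L_I$ is acyclic for all $I\ne[s]$, then $\tH_q(L)\cong\tH_{q+s-1}(L_{[s]})$ for all $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are trivial for $s=1$. For $s>1$ we apply induction to the complexes $L_i\cap L_s$, $i<s$. For nonempty $I\subseteq[s-1]$ we have the Mayer--Vietoris sequence
\[
\tH_{p+1}(L_I)\oplus\tH_{p+1}(L_s)\to\tH_{p+1}(L_{I\cup\{s\}})\to\tH_p(L_I\cap L_s)\to\tH_p(L_I)\oplus\tH_p(L_s).
\]
In (1), induction makes the third term nonzero for some $I$ and $p\ge q+|I|-1$. Then one of its two neighbors is nonzero, which gives the claim. In (2), the outer terms vanish. So $L_I\cap L_s$ is acyclic for $I\ne[s-1]$, and the case $I=[s-1]$ gives the remaining shift by one.
\end{proof}

\begin{lemma}\label{lem:support}
Let $K$ be a subcomplex of $\tS$, and let $N$ be the simplicial complex formed by the supports of its cells. Suppose that, for each nonempty $I\in N$, the cells of $K$ with support $I$ form an acyclic poset. Then $K$ and $N$ have the same homology.
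\end{lemma}

\begin{proof}
Map each cell to its support. The preimage of $N_{\ge I}$ deformation retracts onto the poset of cells with support $I$, by the order-preserving map $\sigma\mapsto\sigma\cap E_I\subseteq\sigma$. Now use Theorem~\ref{thm:quillen}.
\end{proof}

\begin{proposition}\label{prop:leray}
The following are equivalent.
\begin{enumerate}
\item $\cS$ is shallow.
\item $\tH_q(\tS[F])=0$ for all nonempty $J$, all $F\subseteq E_J$ and all $q\ge|J|-1$.
\item $X_J(F)$ is empty or acyclic for all nonempty $J$ and all $F\subseteq E_J$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $J$, and put $m=|J|$ and $D=\dim Q_J=\dim P|_J+m-1$. Call a nonempty set $G\subseteq E_J$ \newword{deep} if it is contained in a cell of $\tS$ and its barycenter lies in the relative interior of $Q_J$. The deep sets are exactly the $J$-types that appear in the definition of shallow. For a deep set we have $|G|\ge\dim G+m$, so
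\begin{equation}\label{eq:count}
D-|G|\le\codim G-1,
\end{equation}
with equality when $G$ is affinely independent in $E_J$.

For nonempty $G\subseteq E_J$, let $L(G)$ be the complex of cells in $E_J$ that do not contain $G$. Then
\[
L(G)=\bigcup_{g\in G}L(\{g\}),\qquad\tS[E_J\setminus G]=\bigcap_{g\in G}L(\{g\}).
\]
If no cell contains $G$, then $L(G)$ covers $Q_J$. Otherwise, a cell contains $G$ exactly when its convex hull contains the barycenter $x$ of $G$. Radial projection from $x$ within these cells is then a deformation retraction of $Q_J\setminus\{x\}$ onto $L(G)$. Hence $L(G)$ has the homology of a $(D-1)$-sphere if $G$ is deep, and is acyclic otherwise.

(1)$\Rightarrow$(2). Suppose $\tH_q(\tS[F])\ne0$. Then $F\ne E_J$, since $Q_J$ is convex. Apply Lemma~\ref{lem:mv}(1) to the complexes $L(\{g\})$ with $g\in E_J\setminus F$. We get a deep set $G$ with $D-1\ge q+|G|-1$. By \eqref{eq:count}, $q\le\codim G-1\le m-2$.

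(2)$\Rightarrow$(1). Suppose some deep set has codimension at least $m$. Let $G$ be a minimal deep subset of it, so that $\codim G\ge m$ as well. By Carath\'eodory's theorem, $G$ is affinely independent. Lemma~\ref{lem:mv}(2) gives $\tH_{D-|G|}(\tS[E_J\setminus G])\ne0$. Since $D-|G|=\codim G-1\ge m-1$, this contradicts (2).

(3)$\Rightarrow$(2). By Lemma~\ref{lem:support}, $\tS[F]$ has the homology of a subcomplex of the simplex with vertex set $J$. Such a complex has no reduced homology in degrees $m-1$ and above.

(2)$\Rightarrow$(3). We use induction on $m$. Let $K=\tS[F]$, and let $K'$ consist of the cells of $K$ whose support is a proper subset of $J$. By induction and Lemma~\ref{lem:support}, $K'$ has the homology of a subcomplex of the boundary of the simplex on $J$. So $\tH_p(K')$ vanishes for $p>m-2$, and has dimension at most one for $p=m-2$. The relative cellular chain complex of $(K,K')$ is the cellular chain complex of $X_J(F)$, shifted by $m-1$. For $t\ge0$, the exact sequence of the pair and (2) therefore give an injection
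\[
H_t(X_J(F))\cong H_{t+m-1}(K,K')\hookrightarrow\tH_{t+m-2}(K').
\]
Thus $X_J(F)$ has at most one component and no higher homology.
\end{proof}

The next two lemmas express any region as the image of a simpler region in a blow-up.

\begin{lemma}\label{lem:up}
If $\cS$ is shallow and $\cU$ is an increasing constraint, then $\cS(\cU)$ is empty or connected.
\end{lemma}

\begin{proof}
We may assume that each $\cU_i$ is nonempty. Let $\mathcal H_i$ be the collection of subsets of $P_i$ that meet every member of $\cU_i$. Then $P_i\in\mathcal H_i$. A set lies in $\cU_i$ if and only if it meets every member of $\mathcal H_i$, because the complement of a set outside $\cU_i$ belongs to $\mathcal H_i$.

Form a blow-up $\cT=\cS^\omega$ with one copy $l=(i,H)$ of $P_i$ for each $H\in\mathcal H_i$, taking $\omega_l$ to be the indicator function of $H$. Put
\[
Y=\{C'\in\cT: C'_{(i,H)}\subseteq H\text{ for all }(i,H)\}.
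\]
By Lemma~\ref{lem:blowup} and Proposition~\ref{prop:leray} applied to $\cT$, the poset $Y$ is empty or connected.

For $C'\in Y$, let $\kappa(C')$ be the least $C\in\cS$ with $C'_{(i,H)}\subseteq C_i$ for all $(i,H)$. It exists by Lemma~\ref{lem:complex}. The map $\kappa$ preserves order. Its image lies in $\cS(\cU)$, since $\kappa(C')_i$ meets every $H\in\mathcal H_i$. Conversely, for $C\in\cS(\cU)$ the type $C(0)$ has coordinates $C_i\cap H$. So $C(0)\in Y$ and $\kappa(C(0))=C$. Hence $\cS(\cU)=\kappa(Y)$.
\end{proof}

\begin{lemma}\label{lem:horn}
For every constraint $\cF$ there are a blow-up $\cT$ of $\cS$ and an increasing constraint $\cU$ such that restriction to the first $n$ coordinates maps $\cT(\cU)$ onto $\cS(\cF)$.
\end{lemma}

\begin{proof}
The first $n$ coordinates are $P_1,\dots,P_n$, with $\omega_i=0$ and with $\cU_i$ consisting of all nonempty subsets. The restriction of $C(\xi)$ to these coordinates is $C^\xi\in\cS$.

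We add one coordinate $l=(i,I)$ for each nonempty $I\subseteq P_i$ with $I\notin\cF_i$. Since $\cF_i$ is closed under unions, some $a\in I$ belongs to no member of $\cF_i$ contained in $I$. Let $\omega_l$ be the indicator function of $(P_i\setminus I)\cup\{a\}$. Let $\cU_l$ consist of all nonempty subsets of $P_i$ other than $\{a\}$.

Suppose $(C^\xi)_i=I\notin\cF_i$. Then $a$ is the only maximizer of $\xi+\omega_l$ on $C_i$, so $C(\xi)\notin\cT(\cU)$. Thus $\cT(\cU)$ maps into $\cS(\cF)$. Conversely, let $C\in\cS(\cF)$. If $C(0)_l=\{a\}$, then $a\in C_i\subseteq I$, contrary to the choice of $a$. So $C(0)\in\cT(\cU)$, and it restricts to $C$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
For a mixed subdivision $\cS$ of any family $P$, the following are equivalent.
\begin{enumerate}
\item $\cS$ satisfies elimination.
\item $\cS$ is shallow.
\item Every nonempty region of $\cS$ is contractible.
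\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Each $X_J(F)$ satisfies surrounding, comparability and elimination. By Lemma~\ref{lem:contract} it is empty or contractible, so Proposition~\ref{prop:leray} applies.

(2)$\Rightarrow$(1). Lemmas~\ref{lem:blowup}, \ref{lem:up} and~\ref{lem:horn} show that every nonempty region is connected. Let $A,B\in\cS$ and $j\in[n]$. If one of $A_j,B_j$ contains the other, we can take $C=A$ or $C=B$. Otherwise, join $A$ to $B$ inside their convex hull by a sequence of types in which consecutive terms are related by inclusion. The $j$-th coordinate cannot pass directly from $A_j$ to $B_j$. So it equals $A_j\cup B_j$ at some term $C$, and this $C$ is the required type.

(2)$\Rightarrow$(3). Let $\cS(\cF)$ be nonempty, and take the surjection $\pi:\cT(\cU)\to\cS(\cF)$ of Lemma~\ref{lem:horn}. The blow-up $\cT$ is shallow, so it satisfies elimination by the previous step. For $C\in\cS(\cF)$, the preimage of $\cS(\cF)_{\ge C}$ is obtained from $\cT(\cU)$ by requiring the $i$-th coordinate to contain $C_i$ for $i\le n$. This is a nonempty region of an increasing constraint, so it is contractible by Lemma~\ref{lem:contract}. The same holds for $\cT(\cU)$. By Theorem~\ref{thm:quillen}, $\cS(\cF)$ is contractible.

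(3)$\Rightarrow$(1). The argument for (2)$\Rightarrow$(1) needed only that convex hulls are connected.
\end{proof}

Together with Theorem~\ref{thm:cover}, this gives the following.

\begin{corollary}\label{cor:bij}
The tropical oriented matroids over any family $P$ are exactly the shallow mixed subdivisions of $P$.
\end{corollary}

By Example~\ref{ex:classical}, this contains the correspondences between subdivisions and tropical oriented matroids in \cite{AD,OY,Horn,JYYZ}. It also shows that elimination is never lost by subdividing further, since shallowness passes to any subdivision whose types are contained in types of $\cS$.

\section{Minkowski Sums with the Elimination Property}

Call a family $P$ \newword{shallow} if its trivial subdivision is shallow. This means that \emph{every} interior $J$-type has codimension less than $|J|$, so all mixed subdivisions of $P$ are then shallow. In this section, we show that this condition can be tested in the plane.

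Translating the $P_i$ changes nothing, so we assume that they lie in $U=U(P)$. A \newword{flat} is a subspace of $U$ spanned by edges of $P$.

\begin{definition}
A family $P$ is \newword{tame} if, for every flat $W$ with $\dim U/W\le2$, the images $\overline P_i$ of the $P_i$ in $U/W$ satisfy one of the following.
\begin{itemize}
\item[(Z)] Each $\overline P_i$ has at most two points.
\item[(T)] There is a triangle in $U/W$ such that each $\overline P_i$ is obtained from a set of its vertices by a positive dilation and a translation.
\end{itemize}
\end{definition}

A \newword{minor} of $P$ is obtained by a sequence of the following operations: discarding some $P_i$, replacing some $P_i$ by a nonempty subset or a translate, and projecting the whole family along an edge.

\begin{lemma}\label{lem:minor}
Minors of tame families are tame, and minors of shallow families are shallow.
\end{lemma}

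\begin{proof}
Let $P$ be tame. The flats of a projection are the images of the flats of $P$ that contain its kernel, so projections are tame. Let $P'$ be obtained by discarding sets or points, and let $W'$ be a flat of $P'$. Add to $W'$ edges of $P$ that form a basis of $U/U(P')$. This gives a flat $W$ of $P$ with $U/W\cong U(P')/W'$. Since (Z) and (T) pass to subsets, $P'$ is tame.

Now let $P$ be shallow. Discarding a set clearly preserves this. Let $P'$ be obtained by removing a point $p$ from $P_j$, and let $G$ be an interior $J$-type of $P'$ with $j\in J$. If $\dim P'|_J=\dim P|_J$, then $G$ is interior for $P$. Otherwise, adding $p$ to $G_j$ gives an interior $J$-type of $P$. In both cases the codimension is unchanged, so $P'$ is shallow.

It remains to project along an edge $u=p-q$ with $p,q\in P_k$. By Lemma~\ref{lem:blowup} with $\omega=0$, repeating $P_k$ preserves shallowness. So by the previous paragraph, the family stays shallow when we append $P_{n+1}=\{p,q\}$. Take an interior $J$-type of the projected family, with $J\subseteq[n]$. Let $r$ be its codimension and let $G\subseteq P|_J$ be its preimage. With $U_J=U(P|_J)$, we have
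\[
r=\dim(U_J+\RR u)-\dim(U(G)+\RR u).
\]
Let $\Phi$ be the convex cone of all $\varphi$ with $G\subseteq(P|_J)^\varphi$. Its members vanish on $U(G)$, and those with $\varphi(u)=0$ vanish on $U_J$. If all of $\Phi$ vanishes on $U_J$, then $G$ is interior and $r\le\codim G<|J|$.

Otherwise, pick $\varphi\in\Phi$ that does not vanish on $U_J$. Exchanging $p$ and $q$ if necessary, we have $\varphi(u)>0$. In particular $u\notin U(G)$. We claim that $(G,\{q\})$ is an interior $(J\cup\{n+1\})$-type. Let $\psi\in\Phi$ satisfy $\psi(u)\le0$, and choose $t\ge0$ with $(\psi+t\varphi)(u)=0$. Then $\psi+t\varphi$ is constant on each $P_j$, $j\in J$. Both $\psi$ and $t\varphi$ attain their maxima on $G_j$, so both are constant on $P_j$. Hence $t=0$ and $\psi$ vanishes on $U_J+\RR u$, which proves the claim. The codimension of $(G,\{q\})$ is $r+1$, so $r+1<|J|+1$.
\end{proof}

We need a classical fact that goes back to Steinitz.

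\begin{theorem}[\cite{Davis}]\label{thm:steinitz}
A minimal set of vectors that positively spans $\RR^r$ has at most $2r$ elements. If it has $2r$ elements, then it consists of two oppositely directed vectors on each of $r$ linearly independent lines.
\end{theorem}

\begin{lemma}\label{lem:span}
Let $R=(R_1,\dots,R_m)$ be a tame family with $0\in R_i$ for all $i$. If the points of the $R_i$ positively span $U(R)$, and $r=\dim U(R)\ge1$, then $m>r$.
\end{lemma}

\begin{proof}
Take a counterexample with $r$ minimal, and then with $\sum|R_i|$ minimal. No $R_i$ equals $\{0\}$, since we could discard it. If $r=1$, then $m=1$ and $R_1$ has at least three points on a line, which is not tame. So $r\ge2$. We have $m=r$, as otherwise projecting along any edge would give a smaller counterexample. No $R_i$ spans just a line, as otherwise we could project along that line and discard $R_i$.

Thus each $R_i$ contains two independent vectors, and the list of all nonzero points of the $R_i$ has at least $2r$ members. By minimality, none of them can be removed without losing positive spanning. By Theorem~\ref{thm:steinitz}, the list consists of two oppositely directed vectors on each of $r$ independent lines. Each $R_i$ therefore has exactly two nonzero points, lying on different lines.

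View the lines as vertices and the $R_i$ as edges of a multigraph. It is $2$-regular and has no loops, so it contains a cycle of length $s\ge2$. After relabelling,
\[
R_i=\{0,\ u_i,\ -\gamma_iu_{i+1}\}\qquad(1\le i\le s),
\]
where $u_1,\dots,u_s$ are independent, $u_{s+1}=u_1$ and $\gamma_i>0$. Keep only these $s$ sets, and project along the edges $u_i+\gamma_iu_{i+1}$ for $3\le i\le s$. The image is a plane with basis $u_1,u_2$, in which $u_3$ becomes a nonzero multiple of $u_1$. The images of $R_1$ and $R_2$ are the triangles
\[
\{0,\ u_1,\ -\gamma_1u_2\}\qquad\text{and}\qquad\{0,\ u_2,\ \beta u_1\},\quad\beta\ne0.
\]
By (T), a homothety with positive ratio takes one to the other. It fixes $0$, the vertex where the sides parallel to $u_1$ and $u_2$ meet. So it takes $-\gamma_1u_2$ to $u_2$, which is a contradiction.
\end{proof}

\begin{theorem}\label{thm:class}
For any family $P$, the following are equivalent.
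\begin{enumerate}
\item Every mixed subdivision of $P$ is a tropical oriented matroid.
\item Every regular fine mixed subdivision of $P$ is a tropical oriented matroid.
\item The trivial subdivision of $P$ is a tropical oriented matroid.
\item $P$ is shallow.
\item $P$ is tame.
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (1), (3) and (4) are equivalent by Theorem~\ref{thm:main}, and (1) implies (2).

(2)$\Rightarrow$(4). Suppose $G$ is an interior $J$-type with $\codim G\ge|J|$. By Carath\'eodory's theorem we may assume that $G$ is affinely independent in $E$. Give height $1$ to the points of $G$ and height $0$ to the rest of $E$. Then $G$ is a cell of the regular subdivision defined by the upper hull. A small generic perturbation of the heights gives a regular triangulation in which the simplex $G$ is still a cell. The corresponding fine mixed subdivision is not shallow, so it violates elimination.

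(5)$\Rightarrow$(4). Let $G$ be an interior $J$-type of codimension $r\ge1$. Keep only the sets $P_j$ with $j\in J$, translate them so that $0\in G_j$, and project along $U(G)$. The result is tame by Lemma~\ref{lem:minor}, and it spans a space of dimension $r$. Since $G$ is interior, no nonzero functional on this space is nonpositive on all the projected points. So they positively span it, and $|J|>r$ by Lemma~\ref{lem:span}.

(4)$\Rightarrow$(5). By Lemma~\ref{lem:minor}, it suffices to show that a shallow family with $\dim U\le2$ satisfies (Z) or (T).

First, each $P_i$ is affinely independent. Otherwise it contains a minimal affinely dependent set, with Radon partition $G\sqcup G'$ and $|G'|\ge2$. In the minor consisting of this set alone, $G$ is interior and has codimension $|G'|-1\ge1$, contrary to shallowness.

If (Z) fails, we may therefore assume that $P_1$ is the vertex set of a triangle. Let $k\ne1$. Suppose an edge of $P_k$ is parallel to no side of this triangle. Then we can name its endpoints $q,q'$, and the vertices of the triangle $a,b,c$, so that $q-q'$ lies in the interior of the cone spanned by $b-a$ and $c-a$. The vectors $b-a$, $c-a$ and $q'-q$ positively span the plane. So $(\{a\},\{q\})$ is an interior $\{1,k\}$-type of codimension $2$, which is impossible.

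Hence each $P_k$ is a point, a segment parallel to a side of $P_1$, or the image of $P_1$ under a homothety. If that homothety had negative ratio, then a vertex of $P_1$ and its image would again form an interior $\{1,k\}$-type of codimension $2$. So (T) holds.
\end{proof}

\begin{example}
The signs in (T) matter. Let $P_1=\{a,b,c\}$ be a triangle and $P_2=-P_1$. The types $(\{a\},\{-b\})$ and $(\{b\},\{-a\})$ are vertices of the hexagon $\Sigma P$. The only face with first coordinate $\{a,b\}$ has second coordinate $\{-c\}$. So elimination fails, although $\Sigma P$ has the same edge directions as $2\Delta_2$.
\end{example}

\begin{example}\label{ex:new}
Tame families go beyond the two classical cases. Let $v_1,\dots,v_m$ be pairwise nonparallel, nonzero columns of a totally unimodular matrix, with $v_1+v_2=v_3$. Take
\[
P=(\{0,v_1,v_3\},\{0,v_4\},\dots,\{0,v_m\}).
\]
In a quotient of dimension at most two by a flat, the nonzero images of the $v_i$ have at most three directions, and parallel images agree up to sign. So (T) holds if the triangle projects to a triangle, and (Z) holds otherwise.

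For instance, the cographic matroid of $K_{3,3}$ gives a sum of a triangle and six segments in $\RR^4$. This sum is not a zonotope, as it is not centrally symmetric. It is not affinely equivalent to a generalized permutohedron, as its edge directions form a non-graphic matroid. By Theorem~\ref{thm:class} and Corollary~\ref{cor:bij}, its mixed subdivisions are exactly the tropical oriented matroids over $P$.
\end{example}

\section{Further Remarks}

Contractibility of regions is already useful for $n\Delta_{d-1}$. Identify the vertices of $\Delta_{d-1}$ with $[d]$. The \newword{fine label} of a type $C$ is the monomial $\prod_i\prod_{j\in C_i}x_{ij}$, and its \newword{coarse label} is obtained by substituting $x_j$ for $x_{ij}$. In both cases, the label of a cell is the least common multiple of the labels of its vertices.

Dochtermann, Joswig and Sanyal \cite{DJS} obtained minimal cellular resolutions from regular mixed subdivisions, and asked whether arbitrary ones also support resolutions. Nor\'en \cite{Noren} proved this for fine subdivisions with coarse labels. Related resolutions of rainbow ideals appear in \cite{FGM}. Theorem~\ref{thm:main} handles all subdivisions and both labellings.

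\begin{corollary}
Let $\cS$ be any mixed subdivision of $n\Delta_{d-1}$, with either the fine or the coarse labels. Over any field, $\cS$ supports a minimal free resolution of the ideal generated by the labels of its vertices.
\end{corollary}

\begin{proof}
By \cite{BS}, a labelled complex supports a resolution if, for every monomial, the cells whose labels divide it form an empty complex or one that is acyclic over the field. The resolution is minimal if no cell has the same label as one of its proper faces. For the fine labels these subcomplexes are regions, so they are empty or contractible. Distinct types have distinct fine labels. This proves the first case.

Let $R$ be the polynomial ring in the $x_{ij}$, and let $I$ be the ideal just resolved. We have a free resolution of $R/I$ of length $d$, so $R/I$ has depth at least $nd-d$. The quotient of $R/I$ by the $nd-d$ linear forms $x_{ij}-x_{1j}$, $i\ge2$, is finite-dimensional, because the vertices of $n\Delta_{d-1}$ have coarse labels $x_j^n$. Hence $R/I$ is Cohen--Macaulay and these forms are a regular sequence on it. The resolution therefore stays exact and minimal modulo these forms, and the result is the complex given by the coarse labels.
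\end{proof}

Theorem~\ref{thm:class} describes the tame families by their planar minors, but it does not say how to build them. Example~\ref{ex:new} suggests that unimodular configurations have a role in such a description.

\begin{question}
Can every tame family be assembled, by gluing along subspaces of small dimension, from families of segments, families of faces of a simplex, and unimodular families of segments and triangles?
\end{question}

\end{document}
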